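\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\PM}{\operatorname{pm}}

\title{Power-sum positivity of the Redei--Berge symmetric function in the presence of $2$-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\textbf{Abstract.} Let $U_D$ be the Redei--Berge symmetric function of a digraph $D$. Grinberg and Stanley proved that $U_D$ is $p$-positive if $D$ has no $2$-cycles, and asked for more precise criteria. We prove two extensions of their theorem that allow $2$-cycles.

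First, if every vertex on a $2$-cycle has degree at most $\Delta$, and $D$ has at least $(\frac32+\sqrt2)\Delta$ isolated vertices, then $U_D$ is $p$-positive. The constant $\frac32+\sqrt2$ is best possible. Second, no isolated vertices are needed if the $2$-cycles all meet a vertex set that is sparsely attached. In particular, $U_D$ is $p$-positive for every digraph with $n$ vertices and maximum degree at most $n/100$. Finally, we show that deciding $p$-positivity is $\#\mathrm P$-hard, even for digraphs whose only cycle is a single $2$-cycle.
\medskip

\textbf{Keywords:} directed graph, symmetric function, power sum, positivity, polymer model.

\textbf{Mathematics Subject Classification 2020:} 05E05, 05C20, 05A05, 68Q17.
\end{abstract}

\section{Definitions and the main theorems}

\subsection{Digraphs}

\begin{definition}
A \emph{digraph} is a pair $D=(V,A)$ with $V$ finite and $A\subseteq V\times V$. Its \emph{complement} is $\overline D=(V,(V\times V)\setminus A)$. The \emph{degree} of a vertex is its indegree plus its outdegree, and a vertex of degree $0$ is \emph{isolated}. Two distinct vertices $u,v$ form a \emph{$2$-cycle} if $(u,v)$ and $(v,u)$ are both arcs. A cycle $\gamma$ of a permutation $\sigma$ of $V$ is a \emph{$D$-cycle} if $(v,\sigma(v))\in A$ for all $v$ in $\gamma$.
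\end{definition}

Loops do not affect the function studied here. We therefore assume that all digraphs, other than complements, are loopless.

\subsection{The Redei--Berge symmetric function}

\begin{definition}
If $D=(V,A)$ has $n$ vertices, its \emph{Redei--Berge symmetric function} is
\[
U_D=\sum_{w}\ \sum_{\substack{i_1\le\cdots\le i_n;\\ i_j<i_{j+1}\text{ if }(w_j,w_{j+1})\in A}}x_{i_1}\cdots x_{i_n},
\]
where $w=(w_1,\dots,w_n)$ runs over the orderings of $V$. We write $[p_\lambda]U_D$ for its coefficients in the power-sum basis, and call $U_D$ \emph{$p$-positive} if none of them is negative.
\end{definition}

This function is a specialization of Chow's path-cycle symmetric function \cite{Chow}. Our starting point is the following pair of results of Grinberg and Stanley.

\begin{theorem}[{\cite[Theorem 1.31]{GS}}]\label{thm.GS1}
We have $U_D=\sum_\sigma(-1)^{\varphi(\sigma)}p_{\operatorname{type}\sigma}$. Here $\sigma$ runs over the permutations of $V$ in which every cycle is a $D$-cycle or a $\overline D$-cycle, and $\varphi(\sigma)$ is the number of cycles of $\sigma$ that are $D$-cycles of even length.
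\end{theorem}

\begin{theorem}[{\cite[Theorem 1.41 (a)]{GS}}]\label{thm.GS2}
If $D$ has no $2$-cycles, then $U_D$ is $p$-positive.
\end{theorem}

The acyclic case of Theorem \ref{thm.GS2} is due to Chow \cite{Chow}. Irving and Omar \cite{IO} rederived the power-sum expansion by matrix algebra and lifted it to Chow's function. Mitrovi\'c and Stojadinovi\'c \cite{MS} studied positivity for digraphs of posets. In \cite[Remark 1.42]{GS}, Grinberg and Stanley gave a $p$-positive example with a $2$-cycle and asked for more precise criteria. We know of no earlier general criterion that admits $2$-cycles.

\subsection{The first main theorem: isolated vertices}

\begin{theorem}\label{thm.1}
\begin{enumerate}
\item[\textbf{(a)}] Let $\Delta$ be the largest degree of a vertex that lies on a $2$-cycle of $D$, with $\Delta=0$ if there is none. If $D$ has at least
\[
\left(\tfrac32+\sqrt2\right)\Delta
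\]
isolated vertices, then $U_D$ is $p$-positive.
\item[\textbf{(b)}] Part \textbf{(a)} becomes false if $\frac32+\sqrt2$ is replaced by any smaller constant.
\end{enumerate}
\end{theorem}

The case $\Delta=0$ is Theorem \ref{thm.GS2}. Part \textbf{(a)} does not restrict the number of $2$-cycles, or the degrees of the vertices that lie on none. Thus every digraph becomes $p$-positive after adding enough isolated vertices, and the number needed depends only on the degrees at its $2$-cycles.

\subsection{The second main theorem: sparse digraphs}

The isolated vertices can be dispensed with, at the price of a worse constant.

\begin{theorem}\label{thm.2}
Let $X\subseteq V$ contain at least one vertex of each $2$-cycle of $D$. Assume that every vertex of $D$ is an end of at most $|X|/100$ of the arcs that have an end in $X$. Then $U_D$ is $p$-positive.

In particular, if $D$ has $n$ vertices, all of degree at most $n/100$, then $U_D$ is $p$-positive.
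\end{theorem}

Here the case $X=\varnothing$ is Theorem \ref{thm.GS2}. The next example shows that ``isolated'' cannot be relaxed to ``of degree at most $2$'' in Theorem \ref{thm.1}. It also shows that Theorem \ref{thm.2} needs its assumption on the vertices outside $X$.

\begin{example}
Let $V=\{u,v,x,y\}\sqcup R$ with $|R|=2m$. Let the arcs be
\[
(u,v),\ (v,u),\ (v,x),\ (x,y),\ (y,u),\ (x,u),\ (v,y),
\]
together with $(x,r)$ and $(r,y)$ for all $r\in R$. The only $2$-cycle consists of $u$ and $v$, which have degree $4$. The vertices in $R$ have degree $2$.

A permutation of type $(4,2^m)$ in Theorem \ref{thm.GS1} has $x$ and $y$ in its $4$-cycle. A $\overline D$-cycle through both must use $(x,v)$ and $(u,y)$, and would then need $(v,u)$, which is impossible. A $D$-cycle through both must be $(v,x,y,u)$. Hence $[p_4p_2^m]U_D=-(2m-1)!!$.
\end{example}

The linear order of the bound in Theorem \ref{thm.2} is correct, but we have not found the best constant. The digraphs in Section \ref{sec.sharp} show that $n/100$ cannot be replaced by $cn$ with $c>1-1/\sqrt2$.

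\begin{question}
Is $U_D$ $p$-positive whenever all degrees are at most $(1-1/\sqrt2)\,n$?
\end{question}

\subsection{The third main theorem: digraphs with one $2$-cycle}

Write $\PM(G)$ for the number of perfect matchings of a graph $G$.

\begin{theorem}\label{thm.3}
\begin{enumerate}
\item[\textbf{(a)}] Let $G$ be a bipartite graph with sides $P,Q$ of equal size, and let $p\in P$ and $q\in Q$. One can construct in polynomial time a digraph $D$, whose only cycle is a $2$-cycle, such that $U_D$ is $p$-positive if and only if $\PM(G-p-q)\ge\PM(G)$.
\item[\textbf{(b)}] For digraphs whose only cycle is a $2$-cycle, deciding whether $U_D$ is $p$-positive is $\#\mathrm P$-hard under polynomial-time Turing reductions.
\end{enumerate}
\end{theorem}

By Toda's theorem \cite{Toda}, it follows that neither $p$-positivity nor its failure has certificates checkable in polynomial time, unless the polynomial hierarchy collapses. In this sense the question of Grinberg and Stanley has no exact answer, even with a single $2$-cycle.

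Section \ref{sec.pos} rewrites the coefficients of $U_D$. The three theorems are then proved in Sections \ref{sec.1}, \ref{sec.2} and \ref{sec.3}.

\section{Placements and positions}\label{sec.pos}

Fix an $n$-element set $V$ and a partition $\lambda$ of $n$. Take $n$ \emph{slots} and a permutation $s\mapsto s^+$ of them with cycle type $\lambda$. Denote its inverse by $s\mapsto s^-$. We call its cycles \emph{rings}, and the pairs $(s,s^+)$ \emph{links}. A \emph{placement} is a bijection $\phi$ from the slots to $V$.

Given a digraph $(V,A)$ and a placement $\phi$, each link $e=(s,s^+)$ receives the two truth values
\[
g_e=\bigl[(\phi(s),\phi(s^+))\notin A\bigr],\qquad b_e=\bigl[(\phi(s^+),\phi(s))\in A\bigr]
\]
in $\{0,1\}$. Note that
\begin{equation}\label{eq.bg}
b_e\le g_e\quad\text{unless $\phi(s)$ and $\phi(s^+)$ form a $2$-cycle.}
\end{equation}

\begin{definition}
A \emph{position} $I$ consists of the following data:
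\begin{itemize}
\item a digraph on $V$;
\item an injection from some of the slots into $V$ (these slots are \emph{occupied}, the others are \emph{open}, and the vertices in the image are \emph{placed});
\item for each ring $C$, a number $\eps_C\in\{0,(-1)^{|C|-1}\}$, which is $0$ if $C$ has no open slot.
\end{itemize}
Let $E(C)$ be the set of links of $C$ that contain an open slot. A \emph{completion} of $I$ is a placement extending the injection. We set
\[
Z(I)=\sum_{\text{completions}}\ \prod_C\Bigl(\prod_{e\in E(C)}g_e+\eps_C\prod_{e\in E(C)}b_e\Bigr).
\]
\end{definition}

The reversal of cycles in the next proof is the device that Grinberg and Stanley use for Theorem \ref{thm.GS2}.

\begin{lemma}\label{lem.pos}
Let $X\subseteq V$ contain a vertex of each $2$-cycle of $D$. Then $[p_\lambda]U_D$ is a nonnegative linear combination of numbers $Z(I)$. In each of these positions $I$, the digraph is $D$, the set of unplaced vertices is $X$, and $\eps_C\neq0$ for every ring whose slots are all open.
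\end{lemma}

\begin{proof}
A placement transports $s\mapsto s^+$ to a permutation of $V$ of type $\lambda$. Each such permutation arises from the same number $z_\lambda$ of placements. Thus Theorem \ref{thm.GS1} gives
\[
z_\lambda\,[p_\lambda]U_D=\sum_\phi\prod_C\Bigl(\prod_{e\in C}g_e+(-1)^{|C|-1}\prod_{e\in C}(1-g_e)\Bigr).
\]
Expand the product over $C$. In each term, reverse the cyclic order of the vertices in those rings where the second summand was chosen. This permutes the placements and turns $\prod_{e\in C}(1-g_e)$ into $\prod_{e\in C}b_e$. So we may replace $1-g_e$ by $b_e$ in the formula.

Now group the placements by the slots that they assign to the vertices of $V\setminus X$, and call these slots occupied. By \eqref{eq.bg}, we have $b_e\le g_e$ on each link with both slots occupied. Hence a ring without open slots contributes a nonnegative constant. In any other ring, the pair $(\prod g_e,\prod b_e)$, taken over the links outside $E(C)$, is $(0,0)$, $(1,0)$ or $(1,1)$. In the first case the whole group contributes $0$. The other two cases give $\eps_C=0$ and $\eps_C=(-1)^{|C|-1}$, respectively.
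\end{proof}

\section{Proof of Theorem \ref{thm.1}}\label{sec.1}

We shall show that deleting all arcs at one vertex multiplies $Z$ by at most $1+\sqrt2$. Inductions on ratios of this kind are familiar from the Lov\'asz local lemma \cite{SS} and from Barvinok's work on permanents and hafnians \cite{Bar}. Since our weights have signs, every partial sum that we discard must be proved nonnegative within the same induction.

\subsection{Admissible positions}

By Theorem \ref{thm.GS2}, we may assume that $\Delta\ge1$. Let $f$ be the number of isolated vertices of $D$, and set $\rho=1+\sqrt2$. Then
\[
\rho^2=2\rho+1\qquad\text{and}\qquad \Delta/f\le2/\rho^2 .
\]
For real $j\ge0$, put
\[
\beta(j)=\frac{j\rho}{f+j\rho}.
\]
This function is increasing, concave and less than $1$.

In this section, each position comes with a chosen set of unplaced vertices, called \emph{blanks}. The other unplaced vertices are \emph{active}. This choice has no effect on $Z$.

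\begin{definition}
A position is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] there are at least $f$ blanks, and all blanks are isolated;
\item[(A2)] every unplaced vertex has degree at most $\Delta$;
\item[(A3)] no vertex placed in a ring with $\eps_C\neq0$ lies on a $2$-cycle.
\end{enumerate}
\end{definition}

For an unplaced vertex $y$ and an open slot $s$, we use three notations:
\begin{itemize}
\item $Z(I;y,s)$ is the part of the sum $Z(I)$ in which $\phi(s)=y$.
\item $I[y,s]$ is the position obtained by placing $y$ at $s$ and resetting $\eps$ to $0$ on the ring of $s$.
\item $I^y$ is the position obtained by deleting all arcs at $y$ and making $y$ a blank.
\end{itemize}
The following facts are immediate from the definitions.
\begin{enumerate}
\item[(F1)] If $I$ is admissible and $y$ is active, then $I[y,s]$, $I^y$ and $I^y[y,s]$ are admissible and have one active vertex fewer.
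\item[(F2)] Suppose that $\eps=0$ on the ring of $s$. Then $Z(I;y,s)=Z(I[y,s])$ if putting $y$ at $s$ gives $g_e=1$ on all links between $s$ and occupied slots, and $Z(I;y,s)=0$ otherwise. If $y$ is isolated, then $Z(I;y,s)=Z(I[y,s])$ for every ring.
\item[(F3)] Let $h$ be placed at $s$, in a ring with $\eps=0$. The arcs out of $h$ affect only the factor $g_{(s,s^+)}$. So they are irrelevant if $s^+$ is occupied. If $s^+$ is open, then adding the arcs $(h,y)$, for all $y$ in a set $Y$ of unplaced vertices, subtracts $\sum_{y\in Y}Z(I;y,s^+)$ from $Z(I)$. The same holds for arcs into $h$, with $s^-$ instead of $s^+$.
\end{enumerate}

\begin{proposition}\label{prop.ind}
For every admissible position $I$:
\begin{enumerate}
\item[\textbf{(a)}] $Z(I)\ge0$;
\item[\textbf{(b)}] $Z(I;v,s)\ge0$ for every active $v$ and every open $s$;
\item[\textbf{(c)}] $Z(I^v)\le\rho Z(I)$ for every active $v$.
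\end{enumerate}
\end{proposition}

This implies Theorem \ref{thm.1} \textbf{(a)}. Indeed, apply Lemma \ref{lem.pos} with $X$ consisting of the vertices on $2$-cycles and the isolated vertices. With the latter as blanks, all resulting positions are admissible.

We prove Proposition \ref{prop.ind} by induction on the number $N$ of active vertices. If $N=0$, then every completion has weight $1$. So let $I$ have $N\ge1$ active vertices. Call a position \emph{small} if it is admissible and has fewer than $N$ active vertices. The proposition holds for all small positions.

\subsection{Consequences of the induction hypothesis}

\begin{quote}
\textit{Claim 1:} Let $J$ be $I$ or a small position. If $y$ is active and $s$ is open, then $0\le Z(J^y;y,s)\le Z(J^y)/f$.
\end{quote}

\begin{proof}
By (F2), we have $Z(J^y;y,s)=Z(J^y[y,s])$, which is nonnegative by \textbf{(a)}. In the sum $Z(J^y)=\sum_xZ(J^y;x,s)$, all blanks $x$ give equal terms, and $y$ is one of them. The active $x$ give nonnegative terms by \textbf{(b)}.
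\end{proof}

\begin{quote}
\textit{Claim 2:} Let $J$ be small, let $y$ be active, and let $s$ be an open slot in a ring with $\eps=0$. Then $Z(J[y,s])\le\frac\rho fZ(J)$.
\end{quote}

\begin{proof}
Pass from $J[y,s]$ to $J^y[y,s]$ by deleting first the arcs out of $y$ and then the arcs into $y$. All three positions are small. By (F3) and \textbf{(b)}, neither step decreases $Z$. Claim 1 and \textbf{(c)} now give
\[
Z(J[y,s])\le Z(J^y;y,s)\le Z(J^y)/f\le\rho Z(J)/f.\qedhere
\]
\end{proof}

\begin{quote}
\textit{Claim 3:} Let $J$ be small. Let $t$ be an open slot in a ring with $\eps=0$, such that $t^-$ or $t^+$ is occupied. Let $Y$ be a set of at most $j$ active vertices, each of degree less than $\Delta$. Then $\sum_{y\in Y}Z(J;y,t)\le\beta(j)Z(J)$.
\end{quote}

\begin{proof}
Say $t^-$ holds the vertex $h$; the other case is symmetric. Obtain $J'$ from $J$ by adding the arcs $(h,y)$ for $y\in Y$. Then $J'$ is small. If $T$ is the sum to be bounded, then $Z(J')=Z(J)-T$ by (F3). For $y\in Y$, we get from (F2), (F3) and Claim 2 that
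\[
Z(J;y,t)\le Z(J[y,t])=Z(J'[y,t])\le\tfrac\rho fZ(J').
\]
Hence $T\le\frac{j\rho}f(Z(J)-T)$, which is the claim.
\end{proof}

Next, let $C$ be a ring with $\eps_C\ne0$ in $I$. Let $J$ arise from $I$ by placing one or more active vertices in $C$, so that $J$ is small and has $\eps_C=0$. Define $B(J)$ like $Z(J)$, but with $\prod_{e\in E(C)}b_e$ as the factor for $C$.

\begin{quote}
\textit{Claim 4:} We have $B(J)\ge0$. If two consecutive slots of $C$ are occupied in $J$, then $B(J)\le Z(J)$.
\end{quote}

\begin{proof}
The number $B(J)$ is the sum of $Z(J')$ over all positions $J'$ obtained by filling the open slots of $C$ so that $b_e=1$ throughout $E(C)$. Blanks cannot occur in such a filling. So each $J'$ is small, and $B(J)\ge0$.

For the upper bound, we induct on the number of open slots of $C$. If there are none, then $B(J)=Z(J)$. Otherwise, choose an open slot $t$ of $C$ such that $t^-$ and $t^{--}$ are occupied. Let $Y$ be the set of unplaced vertices which, when put at $t$, give $b_e=1$ on all links between $t$ and occupied slots. These vertices are active, so
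\[
B(J)=\sum_{y\in Y}B(J[y,t])\le\sum_{y\in Y}Z(J[y,t]).
\]

Suppose first that $t^-$ or $t^+$ holds a vertex that is active in $I$. Every $y\in Y$ is adjacent to that vertex, so $|Y|\le\Delta$. By Claim 2, the last sum is at most $\frac{\Delta\rho}fZ(J)\le\frac2\rho Z(J)\le Z(J)$.

Otherwise, the occupied neighbors of $t$ were already occupied in $I$. Then (A3), \eqref{eq.bg} and (F2) give $Z(J[y,t])=Z(J;y,t)$ for $y\in Y$. Each $y\in Y$ has an arc to the vertex $h$ at $t^-$. Delete all arcs into $h$. By (F3), this changes neither $Z(J)$ nor any $Z(J;y,t)$, because $t^{--}$ is occupied. Now all vertices of $Y$ have degree less than $\Delta$, and Claim 3 bounds the sum by $Z(J)$.
\end{proof}

\subsection{Placing one vertex}

Fix an active vertex $v$ of $I$. Let $d^+$ and $d^-$ be its numbers of active out-neighbors and active in-neighbors. Let $r$ be the number of arcs between $v$ and placed vertices. Then $d^++d^-+r\le\Delta$. Put
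\[
x=r/\Delta\in[0,1],\qquad\theta=1-\beta(d^+)-\beta(d^-).
\]
By the concavity of $\beta$ and the bound $\Delta/f\le2/\rho^2$,
\begin{equation}\label{eq.theta}
\theta\ \ge\ 1-2\beta\Bigl(\frac{\Delta-r}2\Bigr)\ \ge\ \frac{\rho-1+x}{\rho+1-x}\ >\ 0 .
\end{equation}

Let $s$ be an open slot, lying in the ring $C$. Set $K=I^v[v,s]$ and $F_s=Z(K)=Z(I^v;v,s)$. Let $g$ and $b$ be the products of $g_e$ and of $b_e$ over those links at $s$ whose slots are both occupied in $I[v,s]$. Then
\begin{equation}\label{eq.split}
Z(I;v,s)=g\,Z(I[v,s])+\eps_C\,b\,B(I[v,s]),
\end{equation}
where the second term is absent if $\eps_C=0$.

Call $s$ \emph{blocked} if $g=0$. Call $s$ \emph{exposed} if $s^-$ and $s^+$ are occupied in $I$ and $b=1$. Each arc between $v$ and a placed vertex blocks at most one slot. An exposed slot requires such an arc out of $v$ and such an arc into $v$, and either arc determines the slot. Hence at most $3r/2$ slots are blocked or exposed.

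\begin{quote}
\textit{Claim 5:} We have $Z(I;v,s)\ge0$. If $s$ is neither blocked nor exposed, then $Z(I;v,s)\ge\theta F_s$.
\end{quote}

\begin{proof}
If $\eps_C\ne0$, then $b\le g$ by (A3) and \eqref{eq.bg}. So $Z(I;v,s)=0$ when $s$ is blocked. Assume from now on that $g=1$.

In $K$, all active neighbors that $v$ had in $I$ have degree less than $\Delta$. Restore first the arcs out of $v$ and then the arcs into $v$. Applying (F3) and Claim 3 at each step, we obtain
\begin{equation}\label{eq.good}
Z(I[v,s])\ge(1-\beta^+)(1-\beta^-)F_s .
\end{equation}
Here $\beta^\pm=\beta(d^\pm)$ if $s^\pm$ is open in $K$, and $\beta^\pm=0$ otherwise. The right side is at least $\theta F_s$. Since $B\ge0$, this settles the case $\eps_C\ge0$.

Let $\eps_C=-1$, so that $|C|$ is even. There are three cases.

\textit{Case 1: Both $s^-$ and $s^+$ are occupied.} Then $Z(I[v,s])=F_s$ by (F3). If $s$ is not exposed, then $b=0$ and $Z(I;v,s)=F_s$. If $s$ is exposed, then Claim 4 and \eqref{eq.split} give $Z(I;v,s)\ge0$.

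\textit{Case 2: $|C|=2$ and the other slot $t$ is open.} With $y$ at $t$, the factor of $C$ is $1-[(v,y)\in A]-[(y,v)\in A]$, where $A$ is the arc set of $I$. So $Z(I;v,s)$ equals $F_s$ minus two sums of terms $Z(K;y,t)$, one over the active out-neighbors of $v$ and one over its active in-neighbors. Claim 3 gives $Z(I;v,s)\ge\theta F_s$.

\textit{Case 3: $|C|\ge4$ and at least one of $s^-,s^+$ is open.} These two slots are distinct, and no link joins them. Expand $B(I[v,s])$ according to the vertices put in the open ones among them. In a nonzero term, an open $s^+$ receives an active in-neighbor of $v$, and an open $s^-$ receives an active out-neighbor. Moreover, $b_e=1$ on any link between a newly filled slot and a slot occupied in $I$, so that $g_e=1$ there by (A3) and \eqref{eq.bg}.

By Claim 4 and (F2), each such term is therefore at most the part of $Z(K)$ that has the same vertices in the same slots. Apply Claim 3 to the open slot, or to the two open slots in turn. This yields
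\[
B(I[v,s])\le
\begin{cases}
\beta(d^-)F_s,&\text{if only $s^+$ is open;}\\
\beta(d^+)F_s,&\text{if only $s^-$ is open;}\\
\beta(d^+)\beta(d^-)F_s,&\text{if both are open.}
\end{cases}
\]
In each of the three situations, \eqref{eq.split} and \eqref{eq.good} give $Z(I;v,s)\ge\theta F_s$.
\end{proof}

\subsection{The end of the induction}

Claim 5 proves \textbf{(b)} for $I$, and summing over $s$ proves \textbf{(a)}. For \textbf{(c)}, note that $\sum_sF_s=Z(I^v)$, and that $0\le F_s\le Z(I^v)/f$ by Claim 1. Discarding the blocked and exposed slots, and using \eqref{eq.theta}, we find
\[
Z(I)\ \ge\ \theta\Bigl(1-\frac{3r}{2f}\Bigr)Z(I^v)\ \ge\ \frac{\rho-1+x}{\rho+1-x}\Bigl(1-\frac{3x}{\rho^2}\Bigr)Z(I^v).
\]
The factor in front of $Z(I^v)$ is at least $1/\rho$. Indeed, $\rho^2=2\rho+1$ and $0\le x\le1$ give
\begin{align*}
\rho(\rho-1+x)\Bigl(1-\frac{3x}{\rho^2}\Bigr)-(\rho+1-x)
&=x\Bigl(\rho+1-\frac{3(\rho+1+\rho x)}{\rho^2}\Bigr)\\
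&\ge x(\rho-2)\ge0 .
\end{align*}
This proves Proposition \ref{prop.ind}, and thus Theorem \ref{thm.1} \textbf{(a)}. \qed

\subsection{The constant is optimal}\label{sec.sharp}

\begin{proof}[Proof of Theorem \ref{thm.1} \textbf{(b)}]
Let $n=2k$. Let $D_{s,n}$ have all possible arcs among $s$ of its vertices, and let its other $n-s$ vertices be isolated. Theorem \ref{thm.GS1} gives
\[
[p_2^k]U_{D_{s,n}}=\frac{s!\,(n-s)!}{2^kk!}\,a_s,\qquad\text{where}\quad\sum_sa_sz^s=(1+2z-z^2)^k .
\]
Differentiating the generating function yields
\[
(s+1)a_{s+1}=(n-2s)a_s-(n-s+1)a_{s-1}.
\]
For $0\le s\le n$, no two consecutive $a_s$ vanish, since otherwise $a_0=0$.

Fix $\alpha$ with $\frac{2-\sqrt2}4<\alpha<\frac12$, and put $\xi=(1-2\alpha)/\alpha$ and $\eta=(1-\alpha)/\alpha$. Then $\delta:=\sqrt\eta-\xi/2$ is positive. Let $L$ be a large constant, and suppose that $a_s\ge0$ whenever $|s-\alpha n|\le L$. The recurrence then forces $a_s>0$ in the interior of this window. There, the ratios $r_s=a_s/a_{s-1}$ satisfy
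\[
r_{s+1}=\xi_s-\eta_s/r_s,\qquad\text{with }\xi_s=\xi+O(1/n),\quad\eta_s=\eta+O(1/n).
\]
Since $r_s+\eta_s/r_s\ge2\sqrt{\eta_s}$, we have both $r_{s+1}\le r_s-\delta$ and $r_{s+1}\le\xi+1$ for large $n$. If $L$ is large enough in terms of $\alpha$, this contradicts the positivity of the ratios.

Hence, for all large even $n$, some $s=\alpha n+O(1)$ has $a_s<0$. For this digraph, $\Delta=2(s-1)$, so that
\[
\frac{n-s}\Delta\to\frac{1-\alpha}{2\alpha}\qquad\text{and}\qquad\frac\Delta n\to2\alpha .
\]
As $\alpha$ decreases to $\frac{2-\sqrt2}4$, these limits tend to $\frac32+\sqrt2$ and $1-1/\sqrt2$.
\end{proof}

\section{Proof of Theorem \ref{thm.2}}\label{sec.2}

Let $m=|X|$ and $\Delta=m/100$. Let $I$ be one of the positions in Lemma \ref{lem.pos}, and let $\Sigma$ be its set of $m$ open slots. We show that $Z(I)>0$. If $m<100$, then no arc has an end in $X$, and every completion has weight $1$. So assume that $m\ge100$.

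We shall write $Z(I)$ as an integral of a polymer partition function. Such integrals are classical for rook and matching polynomials \cite{God}. See also \cite[Chapter 5]{Bar} for a related treatment of permanents.

\subsection{Tiles}

Say that $v\in X$ is \emph{banned} from $s\in\Sigma$ if putting $v$ at $s$ gives $g_e=0$ on a link between $s$ and an occupied slot.

\begin{definition}
A \emph{tile} $T$ of size $|T|=k$ assigns $k$ distinct vertices of $X$ to $k$ open slots. It carries a sign and is of one of three kinds.
\begin{enumerate}
\item[(T1)] One vertex is assigned to a slot from which it is banned. The sign is $-1$.
\item[(T2)] A directed path of $D$ with $k\ge2$ vertices is assigned, in order, to consecutive open slots $s,s^+,\dots$, and no vertex is banned from its slot. The first slot $s$ is part of the data. The sign is $(-1)^{k-1}$.
\item[(T3)] All open slots of a ring $C$ are filled so that $b_e=1$ throughout $E(C)$. Here $C$ has an occupied slot and $\eps_C\ne0$. The sign is $\eps_C$.
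\end{enumerate}
A \emph{tiling} is a set of tiles no two of which share a slot or a vertex. For real $z$, let
\[
\Xi(z)=\sum_{\text{tilings}}\ \prod_T\operatorname{sign}(T)\,z^{|T|}.
\]
\end{definition}

\begin{lemma}\label{lem.int}
We have $Z(I)=\int_0^\infty e^{-y}y^m\,\Xi(1/y)\,dy$.
\end{lemma}

\begin{proof}
On each link with both slots open, write $g_e=1-(1-g_e)$, and multiply out. The links on which $-(1-g_e)$ is chosen form disjoint runs, unless they make up a whole ring. These runs give the tiles (T2). For a slot outside the runs, write the product of the $g_e$ on its links to occupied slots as $1-[\text{its vertex is banned}]$. This gives the tiles (T1). In a ring with an occupied slot, the summand $\eps_C\prod b_e$ gives the tiles (T3).

In a ring whose slots are all open, we may replace $\prod b_e$ by $\prod(1-g_e)$, by the reversal used in Lemma \ref{lem.pos}. Since $\eps_C=(-1)^{|C|-1}$, this summand cancels the term in which all links of the ring are chosen.

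Thus $Z(I)$ is the signed count of pairs consisting of a tiling and a completion that extends it. A tiling of total size $j$ has $(m-j)!=\int_0^\infty e^{-y}y^{m-j}\,dy$ such completions.
\end{proof}

\subsection{Counting tiles}

For $0\le x<1$, put
\[
W(x)=\frac{3x}{1-x}+\frac{100x^2}{(1-x)^2},\qquad S(x)=3x+\frac{50x^2}{1-x}.
\]

\begin{lemma}\label{lem.count}
Let $z>0$ and $x=\Delta z<1$. The sum of $z^{|T|}$ over the tiles containing a given vertex, or a given slot, is at most $W(x)$. The sum over all tiles is at most $mS(x)$.
\end{lemma}

\begin{proof}
Fix a slot. At most $2\Delta$ vertices are banned from it, so the tiles (T1) contribute at most $2x$. The number of paths with $k$ vertices inside $X$ is at most $\frac{m\Delta}2\Delta^{k-2}=50\Delta^k$. Hence the tiles (T2) of size $k$ contribute at most $50kx^k\le100(k-1)x^k$. Those that start at the given slot contribute at most $50x^k$. Finally, the $k$ open slots of its ring can be filled one by one, each next to a known vertex, with at most $\Delta$ choices each time. So the tiles (T3) contribute at most $x^k\le x$. This proves the bound for a slot, and summing over the slots gives the bound for all tiles.

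Fix a vertex $v\in X$. It is banned from at most $\Delta$ slots, so the tiles (T1) contribute at most $x$. It is an end of at most $\Delta^{k-1}$ paths with $k$ vertices in $X$, and it has any given inner place on at most $\Delta^{k-1}$ such paths. With $m$ choices for the first slot, the tiles (T2) of size $k$ contribute at most $100(k-1)x^k$.

For a tile (T3) containing $v$, walk backwards along the ring from $v$ to the first occupied slot. This traces a directed path from $v$ with some number $j\ge1$ of arcs, each having an end in $X$. There are at most $\Delta^j$ such paths. The path determines the ring and $j$ entries of the tile, and each remaining entry has at most $\Delta$ choices. So these tiles contribute at most $\sum_{j\ge1}x^j$. The total is at most $W(x)$.
\end{proof}

The next lemma is an instance of the criterion of Gruber and Kunz \cite{GK}. We include its inductive proof, following \cite[Section 3]{BFP}.

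\begin{lemma}\label{lem.GK}
Let $\alpha>1$ and $z>0$ satisfy $\alpha^2\Delta z<1$ and $W(\alpha^2\Delta z)\le\alpha-1$. Then $\Xi(z)\ge\alpha^{-m}$.
\end{lemma}

\begin{proof}
Regard a tile of size $k$ as covering $2k$ elements of $X\sqcup\Sigma$. For $\Lambda\subseteq X\sqcup\Sigma$, let $\Xi_\Lambda$ be the part of $\Xi(z)$ that uses only elements of $\Lambda$. We show by induction on $|\Lambda|$ that $\Xi_\Lambda\ge\Xi_{\Lambda-\xi}/\alpha>0$ for each $\xi\in\Lambda$. We have
\[
\Xi_\Lambda=\Xi_{\Lambda-\xi}+\sum_{\xi\in T\subseteq\Lambda}\operatorname{sign}(T)\,z^{|T|}\,\Xi_{\Lambda\setminus T},
\]
and $0<\Xi_{\Lambda\setminus T}\le\alpha^{2|T|-1}\Xi_{\Lambda-\xi}$ by induction. So Lemma \ref{lem.count} gives
\[
\Xi_\Lambda/\Xi_{\Lambda-\xi}\ge1-W(\alpha^2\Delta z)/\alpha\ge1/\alpha .
\]
Now remove the $m$ elements of $X$ one at a time, and note that $\Xi_\Sigma=1$.
\end{proof}

\subsection{Estimating the integral}

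We apply Lemma \ref{lem.GK} twice with $z=1/y$. For $y\ge0.45m$, take $\alpha=5/4$. Since $W(5/144)<0.24$, we get $\Xi(1/y)>0$. For $y\ge m$, take $\alpha=1.05$. Since $W(0.011025)<0.046$, we get $\Xi(1/y)\ge1.05^{-m}$. Therefore,
\begin{equation}\label{eq.main}
\int_{0.45m}^\infty e^{-y}y^m\,\Xi(1/y)\,dy\ \ge\ m^me^{-m}1.05^{-m}\ >\ m^me^{-1.049m}.
\end{equation}

Let $\Xi^+$ be defined like $\Xi$, but without the signs. Lemma \ref{lem.count} gives $\Xi^+(z)\le e^{mS(\Delta z)}$ when $\Delta z<1$. Also, $y^m\Xi^+(1/y)$ is a polynomial in $y$ with nonnegative coefficients, so it is nondecreasing. For $0\le a<b$ with $b>1/100$, we deduce that
\[
\int_{am}^{bm}e^{-y}y^m\,|\Xi(1/y)|\,dy\ \le\ m^m\exp\Bigl(m\Bigl(-a+\log b+S\Bigl(\frac1{100b}\Bigr)\Bigr)\Bigr).
\]
For $(a,b)=(0,0.2)$, $(0.2,0.36)$ and $(0.36,0.45)$, the coefficient of $m$ in the exponent is less than $-1.32$, $-1.09$ and $-1.066$, respectively. So the integral over $[0,0.45m]$ has absolute value at most $3m^me^{-1.066m}$.

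This is smaller than the bound in \eqref{eq.main}, because $e^{0.017m}\ge e^{1.7}>3$. Hence $Z(I)>0$ by Lemma \ref{lem.int}, and Theorem \ref{thm.2} follows from Lemma \ref{lem.pos}. \qed

\section{Proof of Theorem \ref{thm.3}}\label{sec.3}

\begin{proof}[Proof of Theorem \ref{thm.3} \textbf{(a)}]
Let $|P|=|Q|=m$, and add two vertices $u$ and $v$. Order all vertices linearly so that $P$ comes first, then $u$, then $v$, then $Q$. The arcs of $D$ are $(u,v)$ and all pairs $(y,x)$ with $y>x$, except for the following:
\begin{itemize}
\item the pairs $(y,x)\in Q\times P$ that are edges of $G$;
\item the pairs $(y,u)$ with $y\in Q$;
\item the pairs $(u,p)$ and $(q,v)$.
\end{itemize}
The only increasing arc is $(u,v)$, and its ends are consecutive. So the $2$-cycle on $u,v$ is the only cycle of $D$.

Call a permutation a \emph{cover} if all its cycles are $\overline D$-cycles. If $\lambda$ has no part $2$, then $[p_\lambda]U_D\ge0$ by Theorem \ref{thm.GS1}. Otherwise, let $\mu$ be $\lambda$ with one part $2$ removed. Then
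\[
[p_\lambda]U_D=\#\{\text{covers of $V$ of type }\lambda\}-\#\{\text{covers of $P\cup Q$ of type }\mu\}.
\]
In a cover of $V$ of type $(2^{m+1})$, the partner of $v$ must be $q$. The partner of $u$ must then be $p$, since $|P|=|Q|$. Thus $[p_2^{m+1}]U_D=\PM(G-p-q)-\PM(G)$, which proves the ``only if'' part.

Now assume that $\PM(G-p-q)\ge\PM(G)$. We split the covers $\tau$ of $P\cup Q$ of type $\mu$ into two classes.

Suppose first that $\tau$ sends some element of $Q$ into $Q$. A cycle of $\tau$ of length at least $2$ cannot lie within $Q$. So we can choose $w\in Q$ that is either fixed by $\tau$, or satisfies $\tau^{-1}(w)\in P$ and $\tau(w)\in Q$. Replace $w$ by $v$ in its cycle, and add the cycle $(u,w)$. The result is a cover of $V$ of type $\lambda$. It determines $w$, and hence $\tau$.

Every remaining $\tau$ interchanges $P$ and $Q$. Such a cover consists of a perfect matching of $G$, read from $Q$ to $P$, and an arbitrary bijection $P\to Q$. So there are $c_\mu\PM(G)$ of them, where $c_\mu$ counts the permutations of $m$ objects whose cycle lengths, when doubled, form $\mu$. Repeat this construction with $v$ in place of $p$ and with $q$ matched to $v$, and add the cycle $(u,p)$. This gives $c_\mu\PM(G-p-q)$ covers of $V$ of type $\lambda$. They differ from those of the previous paragraph, where the partner of $u$ lies in $Q$. Hence $[p_\lambda]U_D\ge0$.
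\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.3} \textbf{(b)}]
When $\PM(G)>0$, put $R(G,p,q)=\PM(G-p-q)/\PM(G)$. By part \textbf{(a)}, an oracle for $p$-positivity decides whether $R\ge1$. We use three constructions.

First, given $(G,p,q)$ and $(G',p',q')$, take their disjoint union, add the edge $qp'$, and distinguish $p$ and $q'$. The new edge lies in no perfect matching of this graph, and it lies in every perfect matching once $p$ and $q'$ are deleted. So the values of $R$ multiply.

Second, a $4$-cycle has $R=1/2$.

Third, take an acyclic digraph with two vertices $s$ and $t$. Form a bipartite graph with an edge $x_Px_Q$ for each vertex $x$, and an edge $x_Qy_P$ for each arc $(x,y)$. It has exactly one perfect matching. After deleting $s_P$ and $t_Q$, its perfect matchings correspond to the directed paths from $s$ to $t$. Any positive integer $K$ is the number of such paths in a digraph with $O(1+\log K)$ vertices. Indeed, the transitive tournament on $s=0,1,2,\dots$ has $2^{i-1}$ paths from $0$ to $i\ge1$, and we can join its vertices to a new vertex $t$ according to the binary digits of $K$.

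Together, these let us decide whether $R(G,p,q)\cdot K/2^j\ge1$, in time polynomial in the size of $G$, in $j$ and in $\log K$.

Now let $G$ have $m$ vertices on each side. If it has a perfect matching, choose an edge $pq$ of one, and compute $\PM(G-p-q)$ recursively. We have $1\le1/R\le m!$. Choose the least $j$ with $2^j>2\,m!$. A binary search over $K$ finds $1/R$ to within $2^{-j}$, and this determines the integer $\PM(G)=\PM(G-p-q)/R$. Computing $\PM(G)$ for bipartite graphs is $\#\mathrm P$-hard by Valiant's theorem \cite{Val}, so the proof is complete.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Bar} A. Barvinok, \emph{Combinatorics and Complexity of Partition Functions}, Springer, 2016.
\bibitem{BFP} R. Bissacot, R. Fern\'andez, A. Procacci, \emph{On the convergence of cluster expansions for polymer gases}, J. Stat. Phys. 139 (2010), 598--617; arXiv:1002.3261.
\bibitem{Chow} T. Y. Chow, \emph{The path-cycle symmetric function of a digraph}, Adv. Math. 118 (1996), 71--98.
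\bibitem{God} C. D. Godsil, \emph{Hermite polynomials and a duality relation for matchings polynomials}, Combinatorica 1 (1981), 257--262.
\bibitem{GS} D. Grinberg, R. P. Stanley, \emph{The Redei--Berge symmetric function of a directed graph}, arXiv:2307.05569, version of July 2023.
\bibitem{GK} C. Gruber, H. Kunz, \emph{General properties of polymer systems}, Comm. Math. Phys. 22 (1971), 133--161.
\bibitem{IO} J. Irving, M. Omar, \emph{Revisiting the R\'edei--Berge symmetric functions via matrix algebra}, Electron. J. Combin. 32(4) (2025), P4.43; arXiv:2412.10572.
\bibitem{MS} S. Mitrovi\'c, T. Stojadinovi\'c, \emph{The connection between the chromatic function and the Redei--Berge function}, arXiv:2506.08841.
\bibitem{SS} A. D. Scott, A. D. Sokal, \emph{The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma}, J. Stat. Phys. 118 (2005), 1151--1261.
\bibitem{Toda} S. Toda, \emph{PP is as hard as the polynomial-time hierarchy}, SIAM J. Comput. 20 (1991), 865--877.
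\bibitem{Val} L. G. Valiant, \emph{The complexity of computing the permanent}, Theoret. Comput. Sci. 8 (1979), 189--201.
\end{thebibliography}

\end{document}
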